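# A short proof of the Γ-convergence theorem for nonlocal–fractional transmission problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Han, Mengesha, Scott and Tian couple a nonlocal energy, whose horizon shrinks at the boundary, to a regional fractional energy across a Lipschitz interface. Their main theorem gives the Γ-limits in five parameter regimes. We prove all five by one short argument, based on textbook facts about $L^p$ and first-order Sobolev spaces. Selecting one horizon reduces the fractional energy to the nonlocal one, and the interface and boundary conditions reduce to membership in $W^{1,1}_0(\Omega)$. We also prove that minimizers converge strongly in every regime, including the one they leave open.

## 1. Introduction

### The problem

Let $1<p<\infty$ and $p'=p/(p-1)$. Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain, divided into Lipschitz domains $\Omega_1,\Omega_2$ by a Lipschitz hypersurface $\Sigma=\Omega\cap\partial\Omega_1=\Omega\cap\partial\Omega_2$. On $\Omega_i$ put $\sigma=\operatorname{dist}(\cdot,\partial\Omega_i)$. Let $a$ be a measurable function on $\Omega$, bounded above and below by positive constants. (In [1] it is called $\alpha$ on $\Omega_1$ and $\beta$ on $\Omega_2$.) Put $A=\int_{S^{d-1}}|\omega\cdot e_1|^p\,d\omega$.

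The parameters $(s,\delta)$ range over $P=(1/p,1]\times[0,1)$. The condition $sp>1$ is the standing assumption of [1]. For $D\in\{\Omega_1,\Omega_2\}$ and $u\in L^p(D)$, define

$$
\begin{aligned}
E_{s,\delta}(u)&=\frac{d+p}{A}\int_D\int_{B(x,\delta\sigma(x))}a(x)\frac{|u(y)-u(x)|^p}{\delta^{d+p}\sigma(x)^{d+sp}}\,dy\,dx &&(\delta>0),\\
E_{s,0}(u)&=\int_D a\,\sigma^{p-sp}|\nabla u|^p\,dx &&(+\infty\text{ if }u\notin W^{1,1}_{\rm loc}),\\
G_s(u)&=\frac{p-sp}{A}\int_D\int_D a(x)\frac{|u(y)-u(x)|^p}{|y-x|^{d+sp}}\,dy\,dx &&(s<1),
\end{aligned}
$$

and $G_1=E_{1,0}$. The corresponding finite-energy spaces are $\mathfrak W^{s,p}[\delta](D)$, $W^{1,p}(D;p-sp)$ and $W^{s,p}(D)$. On each of them, the *trace* is the unique continuous extension of the map $u\mapsto u|_{\partial D}$ from $C^\infty(\overline D)$. We construct it in Section 3.

For $u\in L^p(\Omega)$ put
$$\|u\|_{s,\delta}^p=E_{s,\delta}(u|_{\Omega_1})+G_s(u|_{\Omega_2}),$$
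and let $T_iu$ be the trace of $u|_{\Omega_i}$. Let $X_{s,\delta}$ consist of those $u$ with $\|u\|_{s,\delta}<\infty$ and

$$T_1u=T_2u\ \text{ on }\Sigma,\qquad T_iu=0\ \text{ on }\partial\Omega_i\setminus\Sigma\quad(i=1,2).\tag{1}$$

In particular $X_{1,0}=W^{1,p}_0(\Omega)$, by (F2) below. Given $f\in L^{p'}(\Omega)$, set
$$F_{s,\delta}(u)=\frac1p\|u\|_{s,\delta}^p-\int_\Omega fu\quad\text{on }X_{s,\delta},\qquad F_{s,\delta}=+\infty\quad\text{on }L^p(\Omega)\setminus X_{s,\delta}.$$

### Results

Call a convergent sequence $(s_k,\delta_k)\to(s,\delta)$ in $P$ *admissible* if
$$(s_k\equiv s\ \text{ or }\ s=1)\qquad\text{and}\qquad(\delta_k\equiv\delta\ \text{ or }\ \delta=0).$$
This includes the five regimes of [1]:

- (a) $\delta\to0$ with $s$ fixed;
- (b) $s\to1$ with $\delta>0$ fixed;
- (c) $s\to1$ with $\delta=0$;
- (d) $\delta\to0$ with $s=1$;
- (e) $(s,\delta)\to(1,0)$ jointly.

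**Theorem 1.** *Let $(s_k,\delta_k)\to(s,\delta)$ be admissible.*

1. *If $u_k\rightharpoonup u$ weakly in $L^p(\Omega)$, then $F_{s,\delta}(u)\le\liminf F_{s_k,\delta_k}(u_k)$.*
2. *For every $u\in L^p(\Omega)$, $F_{s_k,\delta_k}(u)\to F_{s,\delta}(u)$.*

*Hence $F_{s_k,\delta_k}$ Γ-converges to $F_{s,\delta}$ with respect to both strong and weak convergence in $L^p(\Omega)$.*

**Theorem 2.**

1. *For every $(s,\delta)\in P$ and $\ell\in X_{s,\delta}'$, the functional $\frac1p\|u\|^p_{s,\delta}-\ell(u)$ has a unique minimizer on $X_{s,\delta}$.*
2. *Along an admissible sequence, the minimizers $u_k$ of $F_{s_k,\delta_k}$ and $u$ of $F_{s,\delta}$ satisfy*
$$\|u_k-u\|_{L^p(\Omega)}+\|u_k-u\|_{s_k,\delta_k}\to0.$$

### Previous results

The main theorem of Du, Han, Mengesha, Scott and Tian [1, Theorem 1.2] is Γ-convergence in the strong topology in regimes (a)–(e), for sufficiently small $\delta$. They also prove well-posedness for small $\delta$ (Theorem 1.1) and strong $L^p$ convergence of minimizers outside regime (b) (Corollary 1.3). In regime (b) they prove weak Γ-convergence and weak convergence of minimizers (Proposition 1.4), and leave strong convergence open. Theirs is the only proof of the coupled theorem that I know.

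Several results concern a single domain. Traces on spaces of type $\mathfrak W$ are due to Tian and Du [2], Du, Mengesha and Tian [3], and Foss [4]. Scott and Du [5] developed the variational theory for $s=1$. The limit of $G_s$ as $s\to1$ goes back to Bourgain, Brezis and Mironescu [6] and Ponce [7]. Coefficients were treated by Muñoz [8] and, through a recent duality argument on $\mathbb R^d$, by Fernández Bonder and Salort [9]. Foghem [10] proved convergence in energy for the regional fractional Dirichlet problem, using interpolation, trace and compactness theorems uniform in $s$. None of these results is assumed here.

### What is new

Theorems 1 and 2 contain the four statements of [1] just listed. They also allow every $\delta<1$, give weak Γ-convergence in all regimes, and give convergence of minimizers in energy. The last point settles regime (b).

The main contribution is the simpler proof, which rests on two observations.

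- The fractional energy $G_s$ dominates an average of the energies $E_{s,t}$, with an asymptotically sharp constant. Choosing one good horizon $t$ makes a separate fractional theory unnecessary.
- A finite-energy function is a sum $v+w$ with $v\in W^{1,1}$ and $w/\sigma\in L^1$. Condition (1) says exactly that $v\in W^{1,1}_0(\Omega)$, whatever the parameters.

| Step | In [1] | Here |
|---|---|---|
| Lower bound for $E$ | A second mollification, a modified horizon, approximation of $a$ | Weak limit of difference quotients |
| Lower bound for $G$ | Cited from [6, 8] | Tonelli's theorem and the bound for $E$ |
| Traces | Comparison of horizons, Dyda's theorem [11], fractional and weighted trace theorems | The trace on $W^{1,1}$ |
| Poincaré inequality | Fractional capacities and boundary extension | Hölder's inequality and (F3) below |
| Convergence of minimizers | Compactness theorems | Clarkson's inequality |

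The auxiliary results of [1] on the trace space $W^{s-1/p,p}$, on extension and on compactness are not needed, and we do not reprove them.

Several ideas are borrowed. The maps $\Phi_\zeta$ and the variable-radius average below come from [5]. The estimates in Lemma 6 correspond to [1, Theorem 3.3 and Proposition 3.7], and we prove them directly. Testing difference quotients against smooth functions is classical and also underlies [9]. Restricting a fractional seminorm to $|x-y|<t\sigma(x)$ appears in [11, 12]. Combining a weak lower bound with a strong recovery sequence is Mosco's notion of convergence [13].

### Classical tools

**(F1)** Let $U$ be a bounded Lipschitz domain and $1\le q<\infty$. Functions in $W^{1,q}(U)$ extend to $W^{1,q}(\mathbb R^d)$, and $C^\infty(\overline U)$ is dense. The trace $\operatorname{tr}:W^{1,q}(U)\to L^q(\partial U)$ is bounded, has kernel $W^{1,q}_0(U)$, and satisfies the Gauss–Green formula [14].

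**(F2)** If $v|_{\Omega_i}\in W^{1,q}(\Omega_i)$ for $i=1,2$, then its classical traces satisfy (1) if and only if $v\in W^{1,q}_0(\Omega)$. Indeed, by Gauss–Green, $v\in W^{1,q}(\Omega)$ exactly when the traces agree on $\Sigma$. The remaining conditions then say that $\operatorname{tr}v=0$ on $\partial\Omega$.

The next two facts are used only for Theorem 2.

**(F3)** If $v\in W^{1,1}_0(\Omega)$, then $|v(x)|\le C_d\int_\Omega|x-y|^{1-d}|\nabla v(y)|\,dy$ for a.e. $x$ [15, Lemma 7.14].

**(F4)** In any $L^p$ space, with $q=\max(p,p')$, Clarkson's inequality [16] holds:
$$\Big\|\frac{g+h}2\Big\|^q+\Big\|\frac{g-h}2\Big\|^q\le\Big(\frac{\|g\|^p+\|h\|^p}2\Big)^{q/p}.$$

Throughout, $B$ is the unit ball and $R=\operatorname{diam}\Omega$. We fix $s_0>1/p$ with $s\ge s_0$ for all parameters under consideration. For an admissible sequence, take $s_0=\inf s_k$. Constants $C$ depend only on $d,p,a,s_0$ and the domains. Constants $C_\delta$ may also depend on $\delta$.

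## 2. Limits of the two energies

Fix $D\in\{\Omega_1,\Omega_2\}$. In this section, set $\sigma=0$ outside $D$. For $|\zeta|<1$ let
$$\Phi_\zeta(x)=x+\sigma(x)\zeta.$$
This is the identity plus a contraction, so it is a bi-Lipschitz bijection of $\mathbb R^d$. It fixes every point outside $D$, so it maps $D$ onto $D$. Its Jacobian $1+\zeta\cdot\nabla\sigma$ and the ratio $(\sigma\circ\Phi_\zeta)/\sigma$ both lie in $[1-|\zeta|,1+|\zeta|]$. Consequently, if $|\gamma|\le1$ and $\sigma^\gamma g\in L^p(D)$, then

$$\|\sigma^\gamma(g\circ\Phi_\zeta)\|_p\le(1-|\zeta|)^{-2}\|\sigma^\gamma g\|_p,\qquad \lim_{\zeta\to0}\|\sigma^\gamma(g\circ\Phi_\zeta-g)\|_p=0.\tag{2}$$

The limit is clear for $g\in C_c(D)$, and follows in general from the bound and density.

On $D\times B$ define
$$Q_\delta u(x,z)=\frac{u(\Phi_{\delta z}(x))-u(x)}{\delta}\quad(\delta>0),\qquad Q_0u(x,z)=\sigma(x)\,z\cdot\nabla u(x).$$
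Let $d\mu=\frac{d+p}{A}a(x)\,dx\,dz$, which is comparable to Lebesgue measure. Substituting $y=x+\delta\sigma(x)z$ when $\delta>0$, and using $\int_B|z\cdot\xi|^p\,dz=A|\xi|^p/(d+p)$ when $\delta=0$, gives

$$E_{s,\delta}(u)=\|\sigma^{-s}Q_\delta u\|^p_{L^p(\mu)}.\tag{3}$$

In particular,

$$E_{s',\delta}(u)\le R^{p(s-s')}E_{s,\delta}(u)\qquad(s'\le s).\tag{4}$$

**Lemma 3.** *Let $(s_k,\delta_k)\to(s,\delta)$ be admissible and $u_k\rightharpoonup u$ in $L^p(D)$. Then*
$$\limsup E_{s_k,\delta_k}(u)\le E_{s,\delta}(u)\le\liminf E_{s_k,\delta_k}(u_k).$$

*Proof. First inequality.* Assume $E_{s,\delta}(u)<\infty$. Since $s_k\le s$, by (4) it suffices to show that $E_{s,\delta_k}(u)\to E_{s,\delta}(u)$. Only $\delta=0$ needs an argument. Then $u\in W^{1,p}_{\rm loc}(D)$, and the fundamental theorem of calculus gives, for $0<t<1$ and a.e. $(x,z)$,

$$\sigma^{-s}Q_tu=\frac1t\int_0^t\sigma^{1-s}\,z\cdot(\nabla u)\circ\Phi_{\tau z}\,d\tau.\tag{5}$$

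By (2) and Minkowski's inequality, this tends to $\sigma^{-s}Q_0u$ in $L^p(\mu)$ as $t\to0$.

*Second inequality.* We may assume that the lower limit is a finite limit and, passing to a subsequence, that $\sigma^{-s_k}Q_{\delta_k}u_k\rightharpoonup H$ in $L^p(\mu)$. Since $\sigma^{s_k}\to\sigma^s$ uniformly, $Q_{\delta_k}u_k\rightharpoonup\sigma^sH$. By (3) and weak lower semicontinuity of the norm, it suffices to prove that $\sigma^sH=Q_\delta u$.

If $\delta_k\equiv\delta>0$, this holds because $Q_\delta:L^p(D)\to L^p(\mu)$ is linear and, by (2), bounded.

Suppose $\delta=0$. For $\varphi\in C_c^\infty(D\times B)$ put
$$\varphi_t(x,z)=\varphi(\Phi_{tz}(x),z)\,\big(1+tz\cdot\nabla\sigma(x)\big).$$
Changing variables in $x$ gives $\iint(u_k\circ\Phi_{tz})\varphi_t=\iint u_k\varphi$, so

$$\iint\varphi_t\,Q_tu_k\,dx\,dz=-\iint u_k\,\frac{\varphi_t-\varphi}{t}\,dx\,dz.\tag{6}$$

As $t\to0$, we have $\varphi_t\to\varphi$ and $(\varphi_t-\varphi)/t\to z\cdot\nabla_x(\sigma\varphi)$ in $L^\infty$. Use (6) with $t=\delta_k$, or ordinary integration by parts if $\delta_k=0$. In the limit,
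$$\iint\varphi\,\sigma^sH=-\iint u\,z\cdot\nabla_x(\sigma\varphi).$$
Thus $z\cdot\nabla(\sigma u)=\sigma^sH+u\,z\cdot\nabla\sigma$ as distributions on $D\times B$, and the right side is in $L^p$. Testing in $z$ against $\eta\in C_c^\infty(B)$ with $\int z\eta\,dz=e_j$ shows that $\partial_j(\sigma u)\in L^p(D)$. Hence $u\in W^{1,p}_{\rm loc}(D)$, and the product rule gives $\sigma^sH=Q_0u$. ∎

**Lemma 4 (choice of horizon).** *There are bounded constants $c_s$, with $c_s\to c_1=1$ as $s\to1$, such that every $u\in L^p(D)$ admits $t\in[0,1-s]$ with*
$$E_{s,t}(u)\le c_s\,G_s(u).$$

*Proof.* If $s=1$, take $t=0$. Otherwise let $d\nu_s=(p-sp)\,t^{p-sp-1}dt$, so that $\nu_s((0,r))=r^{p-sp}$. Since
$$\sigma(x)^{-d-sp}\int_{|x-y|/\sigma(x)}^\infty t^{-d-sp-1}\,dt=\frac{|x-y|^{-d-sp}}{d+sp},$$
Tonelli's theorem gives
$$\int_0^{1-s}E_{s,t}(u)\,d\nu_s(t)\le\frac{d+p}{d+sp}\,G_s(u).$$
Choose $t$ at which the integrand is at most its mean. This proves the claim with $c_s=\frac{d+p}{d+sp}(1-s)^{-p(1-s)}$. ∎

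**Lemma 5.** *Under the hypotheses of Lemma 3,*
$$\limsup G_{s_k}(u)\le G_s(u)\le\liminf G_{s_k}(u_k).$$

*Proof.* If $s_k\equiv s<1$, we need only weak lower semicontinuity of $G_s$. This follows from Fatou's lemma and convexity.

Let $s=1$. Choose a horizon $t_k$ for $u_k$ by Lemma 4. Then $(s_k,t_k)\to(1,0)$ is admissible, and Lemma 3 gives
$$G_1(u)=E_{1,0}(u)\le\liminf E_{s_k,t_k}(u_k)\le\liminf G_{s_k}(u_k).$$

For the other inequality, assume $u\in W^{1,p}(D)$ and extend it to $W^{1,p}(\mathbb R^d)$. The quotients $(u(\cdot+r\omega)-u)/r$ have $L^p$ norm at most $\|\nabla u\|_p$ and tend to $\omega\cdot\nabla u$ in $L^p$. Therefore
$$m(r)=\frac1A\int_{S^{d-1}}\int_Da(x)\Big|\frac{u(x+r\omega)-u(x)}r\Big|^p\,dx\,d\omega$$
is bounded and tends to $G_1(u)$ as $r\to0$. For $s'<1$, polar coordinates give $G_{s'}(u)\le\int_0^Rm\,d\nu_{s'}$. As $s'\to1$, the mass of $(0,R)$ tends to $1$ and the mass of each $(\varepsilon,R)$ tends to $0$. So the integral tends to $G_1(u)$. ∎

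## 3. Splitting and traces

**Lemma 6 (splitting).** *Let $u\in L^p(D)$, and let $N^p$ be either $E_{s,\delta}(u)$ or $G_s(u)$. If $N<\infty$, then $u=v+w$ with $v\in W^{1,1}_{\rm loc}(D)$ and*

$$\|\sigma^{1-s_0}\nabla v\|_p+\|\sigma^{-s_0}w\|_p\le CN.\tag{7}$$

*Proof.* By Lemma 4 and (4), it suffices to treat $N^p=E_{s_0,\delta}(u)$, with $C$ independent of $\delta$. If $\delta=0$, take $v=u$.

Otherwise fix $\psi\in C_c^\infty(B)$ with integral $1$, extend $u$ by zero, and set
$$U(x,r)=r^{-d}\int\psi\Big(\frac{y-x}r\Big)u(y)\,dy,\qquad v(x)=U(x,\delta\sigma(x)).$$
The function $U$ is smooth for $r>0$, so $v$ is locally Lipschitz in $D$. Differentiating the kernel gives
$$\nabla_{x,r}U=-\frac1r\int_B\Psi(z)\,u(x+rz)\,dz,\qquad\Psi=\big(\nabla\psi,\ \operatorname{div}(z\psi)\big).$$
Since $\int\Psi=0$ and $\int\psi=1$,
$$(\nabla_{x,r}U)(x,\delta\sigma(x))=-\frac1{\sigma(x)}\int_B\Psi\,Q_\delta u\,dz,\qquad w=u-v=-\delta\int_B\psi\,Q_\delta u\,dz.$$
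As $|\nabla\sigma|\le1$, the chain rule yields
$$\sigma|\nabla v|+|w|\le C\int_B|Q_\delta u|\,dz.$$
Multiply by $\sigma^{-s_0}$, and apply Hölder's inequality and (3). ∎

### The role of $sp>1$

Put $\theta=(1-s_0)p'$. The condition $s_0p>1$ says that $\theta<1$. We claim that

$$\int_{\Omega\cap B(x,r)}\sigma^{-\theta}\,dy\le Cr^{d-\theta}\qquad(x\in\mathbb R^d,\ r>0).\tag{8}$$

Indeed, $\partial\Omega_1\cup\partial\Omega_2$ lies in a finite union of rotated Lipschitz graphs $\Gamma_j$, so $\sigma^{-\theta}\le\sum_j\operatorname{dist}(\cdot,\Gamma_j)^{-\theta}$. In coordinates where $\Gamma_j=\{y_d=g(y')\}$, the distance to $\Gamma_j$ is comparable to $|y_d-g(y')|$. Integrating first in $y_d$ gives (8).

In particular,

$$\sigma^{s_0-1}\in L^{p'}(\Omega).\tag{9}$$

By Hölder's inequality, the splitting in Lemma 6 therefore has $\nabla v\in L^1(D)$ and $w/\sigma\in L^1(D)$. Since $v=u-w\in L^p(D)$, we get $v\in W^{1,1}(D)$.

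### One trace for all parameters

For $v\in W^{1,1}(D)$ and $w/\sigma\in L^1(D)$, define
$$T(v+w)=\operatorname{tr}v.$$

To see that this linear map is well defined, let $h\in W^{1,1}(D)$ with $h/\sigma\in L^1(D)$. The cutoffs $\chi_\varepsilon=\min\{1,(\sigma/\varepsilon-1)_+\}$ have compact support in $D$ and satisfy $|\nabla\chi_\varepsilon|\le2\sigma^{-1}\mathbf 1_{\{\sigma\le2\varepsilon\}}$. By dominated convergence, $\chi_\varepsilon h\to h$ in $W^{1,1}(D)$. Hence $\operatorname{tr}h=0$, as required.

By Lemma 6, (9) and (F1), $T$ is defined on every finite-energy space, and
$$\|Tu\|_{L^1(\partial D)}\le C\|v\|_{W^{1,1}(D)}\le C(\|u\|_p+N).$$
It is restriction to the boundary on $C^\infty(\overline D)$. Smooth functions are dense in each of these spaces (see the Appendix), so $T$ is the unique such operator. It is therefore the trace used in [1].

Thus condition (1) does not depend on $(s,\delta)$. Moreover, (F2) gives the following criterion. If $u=v+w$ on $\Omega$, with $v|_{\Omega_i}\in W^{1,1}(\Omega_i)$ for $i=1,2$ and $w/\sigma\in L^1(\Omega)$, then

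$$u\text{ satisfies (1)}\iff v\in W^{1,1}_0(\Omega).\tag{10}$$

Applying Lemma 6 on both subdomains, we find that every $u\in X_{s,\delta}$ has a decomposition

$$u=v+w,\qquad v\in W^{1,1}_0(\Omega),\qquad\|\sigma^{1-s_0}\nabla v\|_p+\|\sigma^{-s_0}w\|_p\le C\|u\|_{s,\delta}.\tag{11}$$

## 4. Proof of Theorem 1

Write $F_k$, $X_k$, $\|\cdot\|_k$ for the objects with parameters $(s_k,\delta_k)$, and $F=F_{s,\delta}$.

*Part 1.* Passing to a subsequence, we may assume that $F_k(u_k)$ is bounded and tends to the lower limit. Then $u_k\in X_k$ and $\|u_k\|_k$ is bounded. Lemmas 3 and 5 give
$$\|u\|_{s,\delta}^p\le\liminf\|u_k\|_k^p,$$
and $\int fu_k\to\int fu$. It remains to show that $u$ satisfies (1).

Split $u_k=v_k+w_k$ as in (11). Along a further subsequence, $\sigma^{-s_0}w_k$ and $\sigma^{1-s_0}\nabla v_k$ converge weakly in $L^p(\Omega)$. Write the first limit as $\sigma^{-s_0}w$. Since $\sigma$ is bounded, $w_k\rightharpoonup w$ and $v_k\rightharpoonup v:=u-w$ in $L^p(\Omega)$.

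By (9), multiplication by $\sigma^{s_0-1}$ is bounded from $L^p$ to $L^1$. Hence $w/\sigma\in L^1$, and $\nabla v_k$ converges weakly in $L^1$, necessarily to $\nabla v$. Thus $v_k\rightharpoonup v$ in $W^{1,1}(\Omega)$. The closed subspace $W^{1,1}_0(\Omega)$ is weakly closed, so it contains $v$. By (10), $u$ satisfies (1).

*Part 2.* By Part 1, it suffices to show that $\limsup F_k(u)\le F(u)$ for $u\in X_{s,\delta}$. Lemmas 3 and 5 give $\limsup\|u\|_k\le\|u\|_{s,\delta}$. Condition (1) does not depend on the parameters, so $u\in X_k$ for large $k$. The inequality follows. ∎

## 5. Proof of Theorem 2

*A uniform Poincaré inequality.* We first show that

$$\|u\|_{L^p(\Omega)}\le C\|u\|_{s,\delta}\qquad(u\in X_{s,\delta}).\tag{12}$$

Split $u$ as in (11). Then $\|w\|_p\le C\|u\|_{s,\delta}$, because $\sigma$ is bounded. Summing (8) over dyadic annuli gives, for $x\in\Omega$,
$$\int_\Omega|x-y|^{1-d}\sigma(y)^{-\theta}\,dy\le C\sum_{j\ge0}(2^{-j}R)^{1-\theta}\le C.$$
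Hence (F3) and Hölder's inequality yield
$$|v(x)|^p\le C\int_\Omega|x-y|^{1-d}\,\sigma(y)^{p-s_0p}|\nabla v(y)|^p\,dy.$$
Integrating in $x$ gives $\|v\|_p\le C\|\sigma^{1-s_0}\nabla v\|_p$, which proves (12). So $\|\cdot\|_{s,\delta}$ is a norm on $X_{s,\delta}$, equivalent to the one in [1].

*Part 1.* By (12), a Cauchy sequence $(u_j)$ in $X_{s,\delta}$ has an $L^p$ limit $u$. Apply Theorem 1(1), with constant parameters and $f=0$, to $u_k-u_j$ as $k\to\infty$. It gives $u-u_j\in X_{s,\delta}$ and
$$\|u-u_j\|_{s,\delta}\le\liminf_k\|u_k-u_j\|_{s,\delta}.$$
So $X_{s,\delta}$ is complete.

By (3) and the definition of $G_s$, the space $X_{s,\delta}$ is linearly isometric to a subspace of $L^p$ of the disjoint union of two measure spaces. It is therefore reflexive. The functional $\frac1p\|u\|^p_{s,\delta}-\ell(u)$ is continuous, coercive and strictly convex, so it has a unique minimizer.

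*Part 2.* From $F_k(u_k)\le F_k(0)=0$ and (12), we get $\|u_k\|_k^p\le C\|f\|_{p'}\|u_k\|_k$. Thus $(u_k)$ is bounded in $L^p$. Along any subsequence with a weak limit $\bar u$, Theorem 1 gives
$$F(\bar u)\le\liminf F_k(u_k)\le\limsup F_k(u_k)\le\lim F_k(u)=F(u).$$
By uniqueness, $\bar u=u$. Hence the whole sequence satisfies $u_k\rightharpoonup u$ and $F_k(u_k)\to F(u)$.

Put $M=\|u\|_{s,\delta}$. Since $\int fu_k\to\int fu$, we have $\|u_k\|_k\to M$. Lemmas 3 and 5 give
$$\|u\|_k\to M,\qquad\liminf\Big\|\frac{u_k+u}2\Big\|_k\ge M.$$
Each $\|\cdot\|_k$ satisfies (F4), so
$$\Big\|\frac{u_k-u}2\Big\|_k^q\le\Big(\frac{\|u_k\|_k^p+\|u\|_k^p}2\Big)^{q/p}-\Big\|\frac{u_k+u}2\Big\|_k^q\longrightarrow0.$$
Finally, $u_k-u\in X_k$ for large $k$, and (12) gives $u_k\to u$ in $L^p(\Omega)$. ∎

## Appendix. Density of smooth functions

Density was used only for the uniqueness of the trace. For $W^{s,p}(D)$ on a bounded Lipschitz domain, density of $C^\infty(\overline D)$ is classical [17, Theorem 1.4.2.1]. We prove it for the spaces defined by $E_{s,\delta}$.

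If $\delta>0$, then (2), (3) and (5) give
$$E_{s,\delta}(w)\le C_\delta\|\sigma^{-s}w\|_p^p,\qquad E_{s,\delta}(v)\le C_\delta E_{s,0}(v).$$
Since $C_c^\infty(D)$ is dense for the norm $\|\sigma^{-s}w\|_p$, Lemma 6 with $s_0=s$ reduces the problem to $\delta=0$.

For $\delta=0$ we use the standard inward translation, as in [18]. By (F1), it suffices to approximate $v$ by elements of $W^{1,p}(D)$. Apply a smooth partition of unity. Interior pieces already lie in $W^{1,p}(D)$. So assume that $v$ is supported in a small neighbourhood of a boundary point, near which $D$ is the region above a Lipschitz graph in a direction $e$.

For small $\varepsilon>0$, the translate $v_\varepsilon=v(\cdot+\varepsilon e)$ lies in $W^{1,p}(D)$, and $v_\varepsilon\to v$ in $L^p$. On its support,
$$\sigma^{1-s}\nabla v_\varepsilon=\Big(\frac{\sigma}{\sigma(\cdot+\varepsilon e)}\Big)^{1-s}\,\big(\sigma^{1-s}\nabla v\big)(\cdot+\varepsilon e).$$
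The first factor is at most $1$ and tends pointwise to $1$. Continuity of translations and dominated convergence give $\sigma^{1-s}\nabla v_\varepsilon\to\sigma^{1-s}\nabla v$ in $L^p(D)$. ∎

## References

1. Q. Du, Z. Han, T. Mengesha, J. M. Scott, X. Tian, *On parameterized nonlocal-fractional transmission problems and associated function spaces*, arXiv:2509.22987 (2025).
2. X. Tian, Q. Du, *Trace theorems for some nonlocal function spaces with heterogeneous localization*, SIAM J. Math. Anal. 49 (2017), 1621–1644.
3. Q. Du, T. Mengesha, X. Tian, *Fractional Hardy-type and trace theorems for nonlocal function spaces with heterogeneous localization*, Anal. Appl. 20 (2022), 579–614.
4. M. Foss, *Traces on general sets in $\mathbb R^n$ for functions with no differentiability requirements*, SIAM J. Math. Anal. 53 (2021), 4212–4251.
5. J. M. Scott, Q. Du, *Nonlocal problems with local boundary conditions I: function spaces and variational principles*, SIAM J. Math. Anal. 56 (2024), 4185–4222.
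6. J. Bourgain, H. Brezis, P. Mironescu, *Another look at Sobolev spaces*, in Optimal Control and Partial Differential Equations, IOS Press, 2001, 439–455.
7. A. C. Ponce, *A new approach to Sobolev spaces and connections to Γ-convergence*, Calc. Var. Partial Differential Equations 19 (2004), 229–255.
8. J. Muñoz, *Generalized Ponce's inequality*, J. Inequal. Appl. 2021, article 11.
9. J. Fernández Bonder, A. Salort, *Localization and homogenization of anisotropic fractional energies*, arXiv:2611.31416 (2026).
10. G. Foghem, *Optimal stability of Dirichlet problem for the regional fractional $p$-Laplacian*, arXiv:2608.14163 (2026).
11. B. Dyda, *On comparability of integral forms*, J. Math. Anal. Appl. 318 (2006), 564–577.
12. I. Drelichman, R. G. Durán, *The Bourgain–Brézis–Mironescu formula in arbitrary bounded domains*, arXiv:2012.14505.
13. U. Mosco, *Convergence of convex sets and of solutions of variational inequalities*, Adv. Math. 3 (1969), 510–585.
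14. G. Leoni, *A First Course in Sobolev Spaces*, 2nd ed., American Mathematical Society, 2017.
15. D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
16. J. A. Clarkson, *Uniformly convex spaces*, Trans. Amer. Math. Soc. 40 (1936), 396–414.
17. P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.
18. A. Kufner, *Weighted Sobolev Spaces*, Teubner, 1980.
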